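\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Word-length spectral triples and generating sets]{Word-Length Spectral Triples of Wreath Products Are Not Metric, and Being Metric Depends on the Generating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite generating set of a group determines a spectral triple on the reduced group C$^*$-algebra, which is called metric if its Connes distance induces the weak$^*$-topology on the state space. We prove that no finite generating set of $A\wr H$ gives a metric triple, for any non-trivial finitely generated group $A$ and any infinite finitely generated group $H$. For $(\Z/2\Z)\wr\Z$ we show that finiteness of the diameter depends on the generating set, which answers a question of Rieffel. Finally, we construct a group with the rapid decay property whose triple is metric for one finite generating set and not metric for another.
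\end{abstract}


\maketitle

\section*{Introduction}

In non-commutative geometry, the role of a Riemannian manifold is played by a \emph{spectral triple} $(\mathcal A,\mathcal H,D)$. Connes \cite{Connes89} observed that such a triple measures distances between states, by means of
\[
d_D(\psi,\psi'):=\sup\{|\psi(f)-\psi'(f)| \mid f\in\mathcal A,\ \|[D,f]\|\le1\}.
\]
When $d_D$ induces the weak$^*$-topology, one obtains a \emph{compact quantum metric space} in the sense of Rieffel \cite{Rieffel99}, and the triple is called \emph{metric}, or a \emph{spectral metric space}.

Connes' first examples come from groups. If $\ell$ is the word-length function of a finite symmetric generating set of $G$, and $D_\ell$ denotes multiplication by $\ell$, then $(\C[G],\ell^2(G),D_\ell)$ is a spectral triple. It is metric for $\Z^d$ by Rieffel \cite{Rieffel02}, for word-hyperbolic groups by Ozawa and Rieffel \cite{OR}, and for groups of polynomial growth by Christ and Rieffel \cite{CR}. The first counterexamples are due to Klisse \cite{Klisse}, who showed that $(\Z/2\Z)\wr\mathbb F_d$ with $d\ge2$ fails for every generating set, and asked whether $\mathbb F_d$ can be replaced by any non-elementary hyperbolic group. Austad and Kyed \cite[Theorem 4.1]{AK} then gave an amenable counterexample, namely $(\Z/2\Z)\wr\Z$ with one particular generating set. Our first theorem removes all restrictions on the lamp group, the base group and the generating set.

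\begin{introtheorem}\label{ThmA}
Let $A$ be a non-trivial and $H$ an infinite finitely generated group. Then, for the word-length function $\ell$ of any finite symmetric generating set of $G:=A\wr H$, the triple $(\C[G],\ell^2(G),D_\ell)$ is not a spectral metric space.
\end{introtheorem}

Rieffel asked whether the weaker property of having finite diameter is independent of the generating set \cite[Question 2.6]{Rieffel02}. It is not.

\begin{introtheorem}\label{ThmB}
Let $a$ and $t$ be the standard generators of $(\Z/2\Z)\wr\Z$, where $a^2=e$.
\begin{enumerate}
\item For $S_0:=\{a,t,t^{-1}\}$ the state space has diameter at most $2\pi$.
\item For $S_1:=\{a^it^{\pm1}a^j\mid i,j\in\{0,1\}\}$ the state space has infinite diameter.
\end{enumerate}
\end{introtheorem}

The set $S_1$ is the one used by Austad and Kyed. We claim no priority for (ii); the point is its contrast with (i).

Klisse also asked whether the metric property itself can depend on the generating set, and whether it can fail for a group with rapid decay. One example settles both questions.

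\begin{introtheorem}\label{ThmC}
There is a group $\Lambda$ with the rapid decay property and with finite symmetric generating sets $S$ and $S'$ such that $(\C[\Lambda],\ell^2(\Lambda),D_{\ell_{S'}})$ is a spectral metric space, while $(\C[\Lambda],\ell^2(\Lambda),D_{\ell_S})$ is not.
\end{introtheorem}

The proof of Theorem \ref{ThmA} starts from two ideas of \cite{Klisse}: one averages lamp switches, and one estimates lengths by inserting a switch into a geodesic word. A packing argument replaces the tree geometry used there whenever $H$ is not virtually cyclic. For virtually cyclic $H$ we average products of three lamps instead.

The group $\Lambda$ is a graphical small cancellation group containing large finite cyclic subgroups. On their cosets $\ell_S$ has bounded variance, whereas $\ell_{S'}$ is spread over many values. The first fact rests on a variance estimate for spheres in trees, which Austad and Kyed \cite{AK} used to show that $\mathbb F_2$ is not a matrix compact quantum metric space. The second leads to a weak form of the Haagerup-type condition of \cite{OR}. We verify it by a refinement of the centroid method for rapid decay, see \cite{Sapir}. For rapid decay of other small cancellation groups see \cite{AD,AF}.

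\section{Preliminaries and notation}

\subsection{General notation}
We write $\#E$ for the cardinality of a set $E$, $e$ for the identity of a group, and $s_+:=\max\{s,0\}$. Word metrics are left-invariant. We use the Schur test in the following form: a matrix whose entries have modulus at most $c$, with at most $p$ non-zero entries in each row and at most $q$ in each column, has norm at most $c\sqrt{pq}$.

\subsection{Spectral triples and compact quantum metric spaces}
Let $\ell$ be a word-length function on $G$. We identify $f\in\C[G]$ with the operator $\sum_g f(g)\lambda_g$ on $\ell^2(G)$, write $\tau(f):=f(e)$ for the canonical trace, and put
\[
L_\ell(f):=\|[D_\ell,f]\|,\qquad \mathcal L_1:=\{f\in\C[G]\mid \tau(f)=0,\ L_\ell(f)\le1\}.
\]
The group has \emph{rapid decay} if $\|f\|/\|f\|_2$ is bounded by a polynomial in $K$ for all $f\neq0$ supported in the ball of radius $K$.

\begin{proposition}[{\cite[Proposition 1.3]{OR}, \cite[Proposition 2.4]{Rieffel02}}]\label{Char}
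The triple $(\C[G],\ell^2(G),D_\ell)$ is metric if and only if $\mathcal L_1$ is totally bounded in norm. The state space has finite diameter if and only if $\mathcal L_1$ is bounded.
\end{proposition}

\begin{lemma}\label{Negative}
Let $\Omega_n$ be finite subsets of Abelian subgroups of $G$ with $\#\Omega_n\to\infty$, and let $f_n:=(\#\Omega_n)^{-1}\sum_{g\in\Omega_n}\lambda_g$. If $\sup_nL_\ell(f_n)<\infty$, then the triple is not metric.
\end{lemma}

\begin{proof}
Abelian groups are amenable, so $\|f_n\|=1$. Moreover $|\tau(f_n)|\le\|f_n\|_2\to0$. If $\mathcal L_1$ were totally bounded, a subsequence of $(f_n)$ would converge in norm to some $f\in C_r^*(G)$ with $\|f\|=1$ and $\tau(f^*f)=0$. This contradicts the faithfulness of $\tau$.
\end{proof}

Let $P_n$ be the projection onto the span of $\{\delta_g\mid\ell(g)=n\}$. The next lemma follows the argument of \cite{OR}, under a weaker hypothesis.

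\begin{lemma}\label{Positive}
Suppose there are $C>0$ and $s<1$ such that $\|P_mfP_n\|\le CK^s\|f\|_2$ for all $m,n$, all $K\ge2$, and all $f$ supported in the ball of radius $K$. Then $G$ has rapid decay and the triple is metric.
\end{lemma}

\begin{proof}
Put $\Delta_kf:=\sum_nP_{n+k}fP_n$, so that $\|\Delta_kf\|=\sup_n\|P_{n+k}fP_n\|$. If $f$ is supported in the ball of radius $K$, then $f=\sum_{|k|\le K}\Delta_kf$. This gives rapid decay.

Let $f\in\mathcal L_1$ and $\phi_N(u):=\sum_{|k|>N}k^{-1}e^{-iku}\in L^2[-\pi,\pi]$. Then
\[
\sum_{|k|>N}\Delta_kf=\frac1{2\pi}\int_{-\pi}^\pi\phi_N(u)\,e^{iuD_\ell}[D_\ell,f]e^{-iuD_\ell}\,du
\]
has norm at most $\sqrt{2/N}$. Let $f_p$ be the restriction of $f$ to $\{2^{p-1}<\ell\le2^p\}$, for $p\geq0$. Since $\|\ell f\|_2=\|[D_\ell,f]\delta_e\|\le1$, we have $\|f_p\|_2\le2^{1-p}$. Hence
\[
\Big\|f-\sum_{|k|\le N}\sum_{p\le q}\Delta_kf_p\Big\|\le\sqrt{2/N}+2C(2N+1)\sum_{p>q}2^{(s-1)p}.
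\]
The right side is small if first $N$ and then $q$ is large. The double sum on the left ranges over a bounded subset of a finite-dimensional space of operators. So $\mathcal L_1$ is totally bounded.
\end{proof}

\section{Word-lengths on $A\wr H$}

Let $G=A\wr H$ and $\ell$ be as in Theorem \ref{ThmA}. Elements of $G$ are pairs $w=(\omega,h)$, where $\omega\colon H\to A$ is finitely supported and $h\in H$. We write $\supp w:=\supp\omega$. Fix a word metric $d$ on $H$ and an element $a\in A\setminus\{e\}$. For $x\in H$, let $a_x\in G$ be the configuration with value $a$ at $x$ and $e$ elsewhere. The elements $a_x$ commute, and $a_xw$ arises from $w$ by replacing $\omega(x)$ with $a\omega(x)$. In this section and the next, $C$ denotes constants that depend only on these data and on the element $t$ chosen below.

Choose $R$ such that $\{h\}\cup\supp\omega$ lies within distance $R$ of $e$ for every generator $(\omega,h)$. Given a geodesic word $w=s_1\cdots s_n$, write $w_i=s_1\cdots s_i=(\omega_i,h_i)$ for $0\le i\le n$. The sequence $(h_i)$ starts at $e$, has steps of length at most $R$, and passes within distance $R$ of each point of $\supp w$.

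\begin{lemma}\label{Insertion}
For all $x\in H$ we have $\ell(a_x^{\pm1}w)-\ell(w)\le C(1+\min_id(x,h_i))$.
\end{lemma}

\begin{proof}
Let $i$ be the first index with $d(x,h_i)\le\max\{R,\min_jd(x,h_j)\}$. None of $s_1,\dots,s_i$ changes the lamp at $x$, so $\omega_i(x)=e$. With $y:=h_i^{-1}x$ it follows that $a_x^{\pm1}w=w_ia_y^{\pm1}s_{i+1}\cdots s_n$. Finally, $a_y$ is the conjugate of $a_e$ by $y$, so $\ell(a_y)\le C(1+d(e,y))$.
\end{proof}

Put $\delta(x,w):=d\big(x,(\supp w\setminus\{x\})\cup\{e\}\big)$, and note that $\delta(x,a_xw)=\delta(x,w)$. Applying Lemma \ref{Insertion} to $w$ and to $a_xw$ gives
\begin{equation}\label{OneLamp}
|\ell(a_xw)-\ell(w)|\le C(1+\delta(x,w)).
\end{equation}

If $H$ is virtually cyclic, fix $t\in H$ generating a subgroup of finite index, and put
\[
b_k:=a_{t^k},\qquad M(w):=\max\big(\{0\}\cup\{k\ge1\mid t^k\in\supp w\}\big).
\]

\begin{proposition}\label{ThreeLamps}
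Let $H$ be virtually cyclic and $g=b_kb_{k'}b_{k''}$ with $k>k'>k''\ge1$. Then for all $w\in G$,
\[
|\ell(gw)-\ell(w)|\le C\big(1+(k-M(w))_++(k-M(gw))_+\big).
\]
\end{proposition}

\begin{proof}
The map $p\mapsto t^p$ is a quasi-isometry $\Z\to H$. The sequence $(h_i)$ has bounded steps, starts at $e$, and passes near $t^{M(w)}$. It therefore passes uniformly close to every $t^p$ with $0\le p\le M(w)$. By Lemma \ref{Insertion},
\[
\ell(b_p^{\pm1}w)-\ell(w)\le C(1+(p-M(w))_+)\qquad(p\ge1).
\]
To pass from $w$ to $g^{\pm1}w$, apply $b_k^{\pm1}$ first if $M(w)<k$, and last otherwise. In both cases $M\ge k$ at the moments when the other two lamps are changed. Thus $\ell(g^{\pm1}w)-\ell(w)\le C(1+(k-M(w))_+)$. Use this for the pairs $(g,w)$ and $(g^{-1},gw)$.
\end{proof}

\section{Word-length spectral triples of $A\wr H$}

\subsection{Elements supported on lamp balls}
Suppose that $H$ is not virtually cyclic, and let $B_r$ be the ball of radius $r$ about $e$ in $H$. By a theorem of Wilkie and van den Dries \cite{WD}, a finitely generated group in which a sphere of radius $k\ge1$ has at most $k$ elements is virtually cyclic. Hence $\#B_k\ge(k+1)^2/2$ for all $k\geq0$.

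\begin{lemma}\label{Packing}
For all $w\in G$ and $r\ge1$ we have $\sum_{x\in B_r\cap\supp w}\delta(x,w)^2\le32\,\#B_r$.
\end{lemma}

\begin{proof}
Let $x\in B_r\cap\supp w$ with $\delta:=\delta(x,w)\ge1$, and put $k:=\lceil\delta/4\rceil-1$. Since $k\le d(x,e)$, there is a point $x'$ at distance $k$ from $x$ on a geodesic to $e$. The ball $x'B_k$ lies in $B_r$ and has at least $\delta^2/32$ elements. All of them are within distance $2k<\delta/2$ of $x$. Since $\delta(x,w)\le d(x,y)$ for every other $y\in\supp w$, these balls are pairwise disjoint.
\end{proof}

\begin{theorem}\label{Balls}
The elements $z_r:=(\#B_r)^{-1}\sum_{x\in B_r}\lambda_{a_x}$ satisfy $\sup_rL_\ell(z_r)<\infty$.
\end{theorem}

\begin{proof}
Let $\xi,\eta$ be finitely supported unit vectors. By \eqref{OneLamp},
\[
|\langle[D_\ell,z_r]\xi,\eta\rangle|\le C+\frac C{\#B_r}\sum_{w\in G}\sum_{x\in B_r}\delta(x,w)\,|\xi(w)|\,|\eta(a_xw)|.
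\]
By the Cauchy--Schwarz inequality and Lemma \ref{Packing}, the terms with $x\in\supp w$ add up to at most
\[
\Big(\sum_w|\xi(w)|^2\sum_{x\in B_r\cap\supp w}\delta(x,w)^2\Big)^{1/2}\Big(\sum_{x\in B_r}\sum_w|\eta(a_xw)|^2\Big)^{1/2}\le\sqrt{32}\,\#B_r .
\]
In the remaining terms $x\in\supp(a_xw)$. Since $\delta(x,w)=\delta(x,a_xw)$, they obey the same bound, with $\xi$ and $\eta$ exchanged. Thus $L_\ell(z_r)\le13C$.
\end{proof}

\subsection{Elements supported on triples of lamps}
Suppose now that $H$ is virtually cyclic. For an integer $T\ge1$ let
\[
\Omega_T:=\{b_kb_{k-i}b_{k-T-j}\mid 2T<k\le2T+T^2,\ 1\le i,j\le T\}.
\]
This set has $T^4$ elements. We write $k(g)$ for the index $k$ of $g\in\Omega_T$.

\begin{theorem}\label{Triples}
The elements $y_T:=T^{-4}\sum_{g\in\Omega_T}\lambda_g$ satisfy $\sup_TL_\ell(y_T)<\infty$.
\end{theorem}

\begin{proof}
Let $V_\pm$ be the matrix with entry $T^{-4}(k(g)-M(w))_+$ in row $g^{\pm1}w$ and column $w$, for $g\in\Omega_T$ and $w\in G$, and with all other entries zero. By Proposition \ref{ThreeLamps}, the matrix of $[D_\ell,y_T]$ is dominated entrywise by $C(y_T+V_++V_-^*)$. We split $V_\pm$ into two parts.

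First take the entries with $0<k(g)-M(w)\le2T$. They are at most $2T^{-3}$, and a column contains at most $2T^3$ of them. A row $w'=g^{\pm1}w$ determines $k(g)=M(w')$, so it contains at most $T^2$ of them. This part has norm at most $2T^{-3}\sqrt{2T^5}\le3$.

Next take the entries with $k(g)-M(w)>2T$. They are at most $3T^{-2}$, and a column contains at most $T^4$ of them. The three lamps of $g$ are now the three non-trivial lamps $t^p$ of $w'=g^{\pm1}w$ with the largest exponents $p$. So a row contains at most one such entry, and this part also has norm at most $3$.

Hence $L_\ell(y_T)\le13C$.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The elements $a_x$ generate an Abelian subgroup. Apply Lemma \ref{Negative} to $(y_T)$ if $H$ is virtually cyclic, and to $(z_r)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
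Write elements as pairs $(E,n)$ with $E\subseteq\Z$ finite, so that $(F,k)(E,n)=(F\triangle(E+k),k+n)$. In this proof, $M$ and $m$ denote the maximum and the minimum of $E\cup\{0,n\}$. A shortest walk in $\Z$ from $0$ to $n$ that visits $E$ has length $W:=2(M-m)-|n|$. Consequently $\ell_{S_0}=\#E+W$, and $\ell_{S_1}=W$ except that $\ell_{S_1}(a)=2$. We identify functions on the group with multiplication operators.

(i) Let $\ell=\ell_{S_0}$, let $f$ be in the group algebra, and put $N(E,n):=\#E$ and $Q(E,n):=n$. If $R\ge1$ and $E\cup\{n\}\subseteq[-R,R]$, then
\[
\ell\big((E,n)(\{-4R,4R\},\pm R)\big)=\#E\mp n+15R+2.
\]
Right translations commute with $f$. Testing $[D_\ell,f]$ on right translates of finitely supported vectors therefore gives $\|[N\mp Q,f]\|\le L_\ell(f)$. So $\|[N,f]\|$ and $\|[Q,f]\|$ are both at most $L_\ell(f)$.

The restriction of $f$ to the lamp subgroup $B$ is $f_0=\frac1{2\pi}\int_{-\pi}^\pi e^{iuQ}fe^{-iuQ}\,du$. Hence $\|f-f_0\|\le\frac\pi2L_\ell(f)$ and $\|[N,f_0]\|\le L_\ell(f)$. The norm of an element of $\C[B]$ can be computed on $\ell^2(B)$. There the unitary $U:=e^{i\pi N/2}$ satisfies
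\[
U\lambda_FU^*\delta_E=i^{\#F}(-1)^{\#(E\cap F)}\delta_{E\triangle F}.
\]
Conjugation by $\lambda_{F'}$ thus multiplies $U\lambda_FU^*$ by $(-1)^{\#(F\cap F')}$, and it fixes $f_0$. Averaging these conjugations over all subsets $F'$ of a large interval sends $f_0-Uf_0U^*$ to $f_0-\tau(f)$. It follows that
\[
\|f_0-\tau(f)\|\le\|f_0-Uf_0U^*\|\le\tfrac\pi2L_\ell(f).
\]
Altogether $\|f-\tau(f)\|\le\pi L_\ell(f)$, so the diameter is at most $2\pi$.

(ii) Let $\ell=\ell_{S_1}$ and
\[
f_J:=\sum_{k=1}^J2^{-k}\sum_{F\subseteq\{1,\dots,k\}}\lambda_{(F,0)}.
\]
Then $\|f_J-\tau(f_J)\|\ge J-1$. The elements $(F,0)$ occurring here change neither $n$ nor $m$, so $[W,f_J]=2[M,f_J]$.

For $0\le j<k$, consider the block of $f_J$ from $\{M=j\}$ to $\{M=k\}$. Only sets with $\max F=k$ contribute, so its entries are at most $2^{1-k}$. It has at most $2^{k-1}$ non-zero entries per column and $2^j$ per row. Its norm is thus at most $2^{(1+j-k)/2}$. Summing over the diagonals $k-j=s$ and their adjoints gives $\|[M,f_J]\|\le2\sum_{s\ge1}s2^{(1-s)/2}$.

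The rank one operator $D_\ell-W$ contributes at most $4\|f_J\|_2\le4\sum_{k\ge1}2^{-k/2}$ to the commutator. So $L_\ell(f_J)$ is bounded, and $\mathcal L_1$ is unbounded.
\end{proof}

\section{Word-lengths on a small cancellation group}

\subsection{The group $\Lambda$}
Let $\Gamma$ be a graph with directed labelled edges, in which reduced paths carry reduced words. It defines the group $G(\Gamma)$ generated by the labels, whose relators are the words on simple closed paths. A \emph{piece} is a path whose label can be read along two paths of $\Gamma$ that are not related by a label-preserving automorphism. The condition $Gr'(\frac16)$ says that each piece in a simple closed path $Z$ has length less than $|Z|/6$. Under this condition the following hold \cite[Lemmas 2.4 and 2.15]{GS}.
\begin{itemize}
\item Every word that is trivial in $G(\Gamma)$ has a van Kampen diagram over these relators whose interior arcs are pieces.
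\item Every label-preserving map from a component of $\Gamma$ to the Cayley graph is an isometric embedding with convex image.
\end{itemize}

For an integer $j$ put
\[
N_j:=4^j+1,\qquad R_j:=\lfloor2^j/(4j+4)\rfloor,\qquad r_j:=(4j+4)R_j,\qquad\rho_j:=30j.
\]
We only use $j\ge j_0$, where $j_0\ge50$ is so large that $100\rho_j\le r_j^{1/3}$ for all these $j$. Note that $2^{j-1}<r_j\le2^j$.

Take five letters $\mathsf a,\mathsf b,\mathsf c,\mathsf d,\mathsf t$. For $1\le h\le4^j/2$ and $1\le k\le R_j$, choose pairwise distinct positive words $u_{h,k}$ of length $4j$ in $\mathsf a,\mathsf b$. Let $\nu(h)\in\{0,\dots,R_j-1\}$ be the residue of $h$ modulo $R_j$, and set
\[
w_h:=\prod_{k=1}^{R_j}\mathsf t\,u_{h,k}\,\mathsf t\,\kappa_{h,k}^2,\qquad
\kappa_{h,k}:=\begin{cases}\mathsf c,&k\le\nu(h),\\ \mathsf d,&k>\nu(h).\end{cases}
\]
We call the factors of this product \emph{blocks}.

The graph $X_j$ is built from \emph{hubs} $T_i$, $i\in\Z/N_j\Z$. Each hub is a complete binary tree of depth $2j$ with root $o_i$. The two edges below any inner vertex point away from the root and are labelled $\mathsf a$ and $\mathsf b$. Index the $4^j$ leaves by the non-zero residues modulo $N_j$, in the same way in all hubs. For every $i$ and every $1\le h\le4^j/2$, join leaf $h$ of $T_i$ to leaf $-h$ of $T_{i+h}$ by a path labelled $w_h$, called a \emph{bridge}. Any two hubs are then joined by exactly one bridge, and each leaf lies on exactly one bridge. Encoding a group by such long words is familiar from embedding theorems, see \cite{Olshanskii}.

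Put $\Gamma:=\bigsqcup_{j\ge j_0}X_j$ and $\Lambda:=G(\Gamma)$. Let $\Gamma'$ arise from $\Gamma$ by subdividing each $\mathsf c$-edge into a path labelled $\mathsf c'\mathsf d$. The substitution $\mathsf c'=\mathsf c\mathsf d^{-1}$ identifies $G(\Gamma')$ with $\Lambda$. Our generating sets are
\[
S:=\{\mathsf a,\mathsf b,\mathsf c,\mathsf d,\mathsf t\}^{\pm1},\qquad S':=\{\mathsf a,\mathsf b,\mathsf c',\mathsf d,\mathsf t\}^{\pm1}.
\]
The bridge belonging to $h$ has length $r_j$ in $\Gamma$, and length $r_j+2\nu(h)\le1.01r_j$ in $\Gamma'$. The rest of this section applies to both $(\Gamma,S)$ and $(\Gamma',S')$. All constants implied by $O(\cdot)$ are absolute.

Reduced paths carry reduced words. A path labelled $\mathsf tu\mathsf t$, with $u$ a non-empty positive word in $\mathsf a,\mathsf b$, is the beginning of a block, and its label determines $j$, $h$ and $k$. Such a path is therefore unique up to the rotations $T_i\mapsto T_{i+i_0}$. In particular, these rotations are the only label-preserving automorphisms of $X_j$. A reduced path containing no whole block has length at most $2(8j+12)+4j<\rho_j$. So reduced pieces in $X_j$ have length less than $\rho_j$. The girth of $X_j$ is at least $3r_j$, and hence $Gr'(\frac16)$ holds. All closed paths have even length, so the Cayley graph is bipartite. We denote its metric by $d$.

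A \emph{copy} is the image $X$ of a label-preserving map from some $X_j$ to the Cayley graph. We write $r$ and $\rho$ for its parameters, and call $r$ its \emph{scale}. The stabilizer $\Stab(X)\le\Lambda$ is cyclic of order $N_j$ and acts on $X$ by the rotations. Every path common to two distinct copies is a piece, so
\begin{equation}\label{Overlap}
X\cap X'\text{ is empty or a convex subtree of diameter at most }\min\{\rho,\rho'\}.
\end{equation}

For $p\in X$, let $I(p)$ consist of the hub containing $p$ or, if there is none, of the two hubs joined by the bridge containing $p$. Hubs have diameter at most $\rho$, and two consecutive bridges can be replaced by a single one. This gives the following facts.
\begin{enumerate}[label=(X\arabic*)]
\item A reduced path in $X$ containing two whole bridges is longer, by at least $0.9r$, than the distance between its endpoints. So a geodesic in $X$ contains at most one whole bridge.
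\item The diameter of $X$ is at most $2.1r$. Each $p\in X$ is within $1.55r$ of every hub vertex, and at distance at least $r$ from each hub not in $I(p)$.
\end{enumerate}

\subsection{Triangles and distance functions}
The next lemma is a weak form of Strebel's description of geodesic triangles \cite{Strebel}. Sides of length zero are allowed.

\begin{lemma}\label{Triangle}
Every geodesic triangle bounds a van Kampen diagram with the following properties.
\begin{enumerate}
\item Each edge of a side lies on a face or on another side.
\item The boundary of each face maps to a simple cycle $Z$ in a copy $X$. At most $|Z|/2$ of its edges lie on any one side, and at most $9\rho$ lie on no side.
\item At most one face has edges on all three sides.
\end{enumerate}
In particular, a face with at most $\sigma$ edges on one side has at least $|Z|/2-\sigma-9\rho$ edges on each of the other two.
\end{lemma}

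\begin{proof}
Take a diagram whose interior arcs are pieces. Part (i) holds because geodesics are simple paths. For (iii), two such faces and a point at infinity would each be joined to the three sides, giving a planar $K_{3,3}$. Two vertices of $Z$ are at distance at most $|Z|/2$, which gives the first bound in (ii).

For the second bound, consider a maximal disc in the diagram; we may assume it has at least two faces. A non-trivial closed subpath of the boundary of the diagram contains a corner of the triangle in its interior. Hence the boundary of the disc is cut by at most three points into subpaths of sides. Suppress the vertices of degree two in the disc. Let $\varepsilon(\Pi)$ and $\iota(\Pi)$ count the exterior and the interior arcs of a face $\Pi$. Euler's formula gives
\[
6=2\sum_v(3-\deg v)+\sum_\Pi\big(6-2\varepsilon(\Pi)-\iota(\Pi)\big).
\]
The vertex terms are non-positive. If $\varepsilon=0$, then $\iota>6$. If $\varepsilon\ge2$, then $\iota\ge\varepsilon$. If $\varepsilon=1$ and the exterior arc is a subpath of a side, then $\iota\ge|Z|/(2\rho)>4$. So at most three face terms are positive, and each of these is at most $3$. Every face term is therefore at least $-3$. This gives $\iota(\Pi)\le9$.
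\end{proof}

Fix a vertex $z$ and put $\beta:=d(z,\cdot)$. A vertex $p$ of a copy $X$ is an \emph{entry point} for $z$ if some geodesic from $z$ to $p$ meets $X$ only in $p$. By convexity, every local minimum of $\beta|_X$ is an entry point.

\begin{lemma}\label{Entry}
Let $X$ be a copy.
\begin{enumerate}
\item Any two entry points are at distance at most $\rho$, and each entry point $p$ satisfies $\beta(p)\le2d(z,X)$.
\item The function $\beta|_X$ has at most two local minima.
\item There are at most four hub vertices $v_k\in X$ such that $\beta(v)=\min_k(\beta(v_k)+d(v_k,v))$ for every hub vertex $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\neq p'$ be entry points, with corresponding geodesics $\gamma,\gamma'$. Apply Lemma \ref{Triangle} to $\gamma$, $\gamma'$ and a geodesic $[p,p']\subseteq X$. Each edge of $[p,p']$ lies on a face, which belongs to some copy $X'$. We have $X'\ne X$, since otherwise the face would have no edge on $\gamma$ or $\gamma'$. By \eqref{Overlap} the face has at most $\rho'$ edges on $[p,p']$. It thus has at least $1.5r'-10\rho'\ge r'$ edges on each of $\gamma$ and $\gamma'$. By Lemma \ref{Triangle}(iii), the face is the same for all edges of $[p,p']$. Using convexity, we conclude:
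\begin{equation}\label{Parent}
\text{some copy }X'\neq X\text{ contains }[p,p']\text{ and the last }r'\text{ edges of }\gamma\text{ and of }\gamma'.
\end{equation}
Hence $d(p,p')\le\min\{\rho,\rho'\}$, and $\rho'\le r'\le\beta(p')$. Taking $p'$ nearest to $z$ gives the second claim.

(ii) Suppose that $p_1,p_2,p_3$ are distinct local minima, and fix geodesics $\gamma_i$ from $z$ to $p_i$. Any two of the copies that \eqref{Parent} provides for the three pairs share a long terminal segment of some $\gamma_i$. By \eqref{Overlap} they are all the same copy $X'$. Let $\sigma_i\subseteq X'$ be the terminal segment of $\gamma_i$ of length $r'$, and let $x_i$ be its first vertex. The $\sigma_i$ have no edges in $X$. They are pairwise disjoint, since otherwise $X'$ would contain a cycle of length at most $2r'+\rho'$.

The subtree of $X\cap X'$ spanned by $p_1,p_2,p_3$, together with the last edges of the $\sigma_i$, has a vertex of degree at least three. So all $p_i$ lie within $\rho'$ of one hub $T$ of $X'$. Followed backwards, $\sigma_i$ runs through the middle of a bridge at $T$, and ends within $0.1r'$ of the hub at the other end of that bridge. By disjointness, these three hubs are distinct.

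Let $q$ be a point of $X'$ nearest to $z$. By (i) for $X'$ and by (X2),
\[
d(q,x_i)\le\beta(x_i)-\beta(q)+\rho'\le d(q,p_i)-r'+\rho'\le0.6r'.
\]
So three hubs lie within $0.7r'$ of $q$, contradicting (X2).

(iii) On $X$ we have $\beta=\min_p(\beta(p)+d(p,\cdot))$, where $p$ runs over the local minima. Replace each $p$ that is interior to a bridge by the two ends of that bridge.
\end{proof}

A simple cycle $Z$ in a copy is \emph{attached} to a geodesic $\gamma$ if at least $0.45|Z|$ of its edges lie on $\gamma$.

\begin{lemma}\label{Attached}
A copy $X$ contains $O(1)$ cycles attached to a given geodesic $\gamma$. Each of them has length at most $4.7r$. On each of them, $\beta$ has $O(1)$ local extrema and takes every value $O(1)$ times.
\end{lemma}

\begin{proof}
Let $u,v$ be the first and last vertices of $\gamma$ on such a cycle $Z$. Then $0.45|Z|\le d(u,v)\le2.1r$. So $|Z|\le4.7r$, and $Z$ contains at most four bridges. Both arcs of $Z$ between $u$ and $v$ have length at most $d(u,v)+0.1|Z|$. By (X1) each contains at most one whole bridge, so every hub met by $Z$ belongs to $I(u)\cup I(v)$. Again by (X1), the union of the sets $I(p)$ for $p\in\gamma\cap X$ contains at most four hubs. As $Z$ is determined by its cyclic sequence of hubs, there are $O(1)$ such cycles.

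By Lemma \ref{Entry}(iii) and (X1), the restriction of $\beta$ to a hub $T$ is a minimum of at most four functions $\mathrm{const}+d(v',\cdot)$ with $v'\in T$. It thus has $O(1)$ local minima along any path in the tree $T$. A local minimum of $\beta|_Z$ in the interior of a bridge is a local minimum of $\beta|_X$. So $\beta|_Z$ has $O(1)$ local minima. Since $\beta$ changes by $\pm1$ along every edge, the remaining claims follow.
\end{proof}

\section{Word-length spectral triples of $\Lambda$}

\subsection{The generating set $S$}
Let $X$ be the copy of $X_j$ in which $o_0=e$. Its stabilizer $F_j$ is then the set of roots of its hubs. Put $p_j:=N_j^{-1}\sum_{h\in F_j}\lambda_h$.

\begin{theorem}\label{Variance}
We have $\sup_jL_{\ell_S}(p_j)<\infty$.
\end{theorem}

\begin{proof}
Both $p_j$ and $D_{\ell_S}$ preserve each space $\ell^2(F_jz)$, on which $p_j$ is the projection onto the constants. Put $\beta:=d(z,\cdot)$, so that $\ell_S(hz)=\beta(h^{-1})$. For any constant $c$, the commutator on this space has norm at most
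\[
2\Big(\frac1{N_j}\sum_i(\beta(o_i)-c)^2\Big)^{1/2}.
\]
Let the vertices $v_k$ be as in Lemma \ref{Entry}(iii), and let $\delta_k$ be the depth of $v_k$ in its hub. Call $i$ \emph{exceptional} if $T_i$ contains some $v_k$. For any other $i$, consider the leaf in the hub of $v_k$ whose bridge leads to $T_i$. Let $\mu_k(i)$ be the depth of the last common ancestor of this leaf and $v_k$. All bridges have length $r_j$, so by (X1),
\[
d(v_k,o_i)=\delta_k-2\mu_k(i)+4j+r_j.
\]
With $c:=\min_k(\beta(v_k)+\delta_k)+4j+r_j$ we obtain $|\beta(o_i)-c|\le2\max_k\mu_k(i)$. Moreover, $\mu_k(i)\ge s$ holds for at most $2^{-s}N_j$ indices $i$. For the at most four exceptional indices, (X2) gives $|\beta(o_i)-c|\le3r_j$. Therefore
\[
\frac1{N_j}\sum_i(\beta(o_i)-c)^2\le16\sum_{s\ge1}s^22^{-s}+\frac{36r_j^2}{N_j}=O(1).\qedhere
\]
\end{proof}

\subsection{The generating set $S'$}
In this subsection $\ell:=\ell_{S'}$. The following lemma is the only place where the unequal lengths of the bridges are used.

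\begin{lemma}\label{Spread}
Let $X$ be a copy, $x_0\in\Lambda$ and $m\ge0$. There are $O(r\log^2r)$ elements $h\in\Stab(X)$ such that $\ell(hx_0)=m$ and some geodesic from $e$ to $hx_0$ meets $X$.
\end{lemma}

\begin{proof}
Let $q,q'\in X$ be nearest to $e$ and to $x_0$, respectively. For $h$ as in the statement, Lemma \ref{Entry}(i), applied with $z=e$ and with $z=hx_0$, gives
\[
m=d(e,q)+d(q,hq')+d(q',x_0)+O(\rho).
\]
For all but four $h$, the sets $I(q)$ and $hI(q')$ are disjoint. In that case (X1) provides $T\in I(q)$ and $T'\in I(q')$ such that
\[
d(q,hq')=d(q,T)+d(q',T')+(\text{length of the bridge from }T\text{ to }hT')+O(\rho).
\]
For each of the at most four pairs $(T,T')$, the length of this bridge is thus confined to a fixed interval of length $O(\rho)$. Each length occurs for $O(N_j/R_j)$ of the bridges at $T$. This leaves $O(\rho_jN_j/R_j)=O(r\log^2r)$ elements $h$.
\end{proof}

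\begin{lemma}\label{Anchors}
Let $\mathcal P\subseteq\Lambda\times\Lambda$. Suppose that each pair $(x,y)\in\mathcal P$ is assigned an \emph{anchor}, and that the set of anchors is partitioned into \emph{classes}, such that:
\begin{enumerate}
\item each $x$ occurs with at most $\theta_1$ anchors from any one class;
\item each $y$ occurs with at most $\theta_2$ anchors in total;
\item for each $g$, the anchors of the pairs $(x,xg)\in\mathcal P$ lie in at most $\theta_3$ classes, and each anchor belongs to at most $\theta_4$ of these pairs.
\end{enumerate}
Then for all non-negative $f,\xi,\eta\in\ell^2(\Lambda)$,
\[
\sum_{(x,y)\in\mathcal P}f(x^{-1}y)\eta(x)\xi(y)\le\sqrt{\theta_1\theta_2\theta_3\theta_4}\;\|f\|_2\|\eta\|_2\|\xi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\eta_\alpha$ and $\xi_\alpha$ be the restrictions to those $x$ and $y$ that occur with the anchor $\alpha$. Let $f_\omega$ be the restriction to those $x^{-1}y$ that occur with the class $\omega$. By the Cauchy--Schwarz inequality, the pairs with anchor $\alpha\in\omega$ contribute at most $\sqrt{\theta_4}\|f_\omega\|_2\|\eta_\alpha\|_2\|\xi_\alpha\|_2$. So the sum is at most
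\[
\sqrt{\theta_4}\Big(\sum_\omega\|f_\omega\|_2^2\sum_{\alpha\in\omega}\|\eta_\alpha\|_2^2\Big)^{1/2}\Big(\sum_\alpha\|\xi_\alpha\|_2^2\Big)^{1/2},
\]
and (i)--(iii) give the claim.
\end{proof}

\begin{theorem}\label{Haagerup}
If $K\ge2$ and $f\in\C[\Lambda]$ is supported in the ball of radius $K$, then $\|P_mfP_n\|=O(K^{5/6}\log K)\,\|f\|_2$ for all $m,n$.
\end{theorem}

\begin{proof}
After inverting the group variables, we have to estimate the sum in Lemma \ref{Anchors} over all pairs with $\ell(x)=m$, $\ell(y)=n$ and $d(x,y)\le K$. Fix a geodesic $[e,g]$ for each $g$, and put $[x,y]:=x[e,x^{-1}y]$. Call a copy, and its cycles and faces, \emph{huge} if its scale exceeds $100K$. There are $O(\log K)$ other scales. By \eqref{Overlap}, if $r^{1/3}\le\sigma\le W$, then
\begin{equation}\label{Count}
\begin{gathered}
\text{a geodesic of length at most $W$ shares at least $\sigma$ edges}\\
\text{with only $O(W/\sigma)$ copies of scale $r$.}
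\end{gathered}
\end{equation}

\smallskip
\emph{Step 1: Good vertices.} Let $\mathcal Z(x)$ be the set of cycles that are attached to $[e,x]$ and come within distance $K$ of $x$. Let $U(x)$ be the union of $[e,x]$ and these cycles.

At most one huge copy contains a cycle from $\mathcal Z(x)$. Indeed, follow $[e,x]$ backwards from $x$. By Lemma \ref{Entry}(i) it enters such a copy within $2K$ steps, and it then stays there for at least $r>100K$ steps. Two such copies would violate \eqref{Overlap}. By Lemma \ref{Attached}, $\mathcal Z(x)$ therefore contains $O(1)$ huge cycles.

For a fixed scale and a fixed $k$, by (X2) and \eqref{Count} only $O(1)$ copies contain both a vertex of length $k$ and a cycle attached to $[e,x]$. With Lemma \ref{Attached} we obtain
\begin{equation}\label{Thin}
\#\{c\in U(x)\mid\ell(c)=k\}=O(\log K)\qquad\text{for all }k.
\end{equation}
Call a vertex $c$ \emph{$x$-good} if $c\in U(x)$ and $\ell(c)+d(c,x)\le\ell(x)+20K^{1/3}$.

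\smallskip
\emph{Step 2: Every pair $(x,y)$ is of one of the following types.}
\begin{enumerate}[label=(\Roman*)]
\item Some vertex $c\in[x,y]$ is both $x$-good and $y$-good.
\item Some copy $X$ of scale $r\le100K$ contains at least $\sigma_1,\sigma_2,\sigma_3$ edges of $[e,x]$, $[e,y]$, $[x,y]$, respectively, where $(\sigma_1,\sigma_2,\sigma_3)$ is a permutation of $(r^{1/3},r/2,r/2)$.
\item Some vertex $c\in[x,y]$ is a local maximum of $\ell$ on a huge cycle in $\mathcal Z(x)\cap\mathcal Z(y)$.
\end{enumerate}
Suppose that (I) and (II) fail, and apply Lemma \ref{Triangle} to the three geodesics. Every face has at least $r/2$ edges on each of two sides, by part (ii) of that lemma. So a face that is not huge has fewer than $r^{1/3}$ edges on some side. Its cycle $Z$ then has at least $|Z|/2-2r^{1/3}$ edges on $[e,x]$ or on $[e,y]$, say on $[e,x]$. Both arcs of $Z$ between the first and last vertex of $[e,x]$ on $Z$ exceed the distance between these vertices by at most $4r^{1/3}\le20K^{1/3}$. If the face has an edge on $[x,y]$, then $Z\in\mathcal Z(x)$, and all vertices of $Z$ are $x$-good.

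Consequently, each edge of $[x,y]$ that is not on a huge face has two $x$-good or two $y$-good endpoints. Now $x$ is $x$-good, $y$ is $y$-good, and no vertex of $[x,y]$ is both. So some edge of $[x,y]$ lies on a huge face. Such a face has at most $K$ edges on $[x,y]$, so its cycle $Z$ is attached to both other sides. Hence $Z\in\mathcal Z(x)\cap\mathcal Z(y)$, and the face is unique by Lemma \ref{Triangle}(iii).

Let $[u,v]$ be the smallest subpath of $[x,y]$ containing all edges of $[x,y]$ on this face, with $u$ the end nearer to $x$. Walking inwards from $x$ and from $y$, we see that $u$ is $x$-good and $v$ is $y$-good. The path $[u,v]$ and the shorter arc of $Z$ between $u$ and $v$ lie in the same copy and have total length at most $K+2.35r<3r$. By the girth bound they coincide.

Suppose that $\ell$ has no local maximum in the interior of $[u,v]$. Then $\ell$ decreases from $u$ to some vertex $c\in[u,v]$ and increases from $c$ to $v$. This gives
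\[
\ell(c)+d(c,x)=\ell(u)+d(u,x),\qquad\ell(c)+d(c,y)=\ell(v)+d(v,y).
\]
As $c\in Z$, the vertex $c$ is both $x$-good and $y$-good, a contradiction. Thus (III) holds.

\smallskip
\emph{Step 3: Counting.} Assign to each pair one type and one witness $c$ or $X$, which will be its anchor. We apply Lemma \ref{Anchors} to each type.

\emph{Type} (I). Let the class of $c$ be $\ell(c)$. Since $|\ell(c)-n|\le K$, \eqref{Thin} gives $\theta_1=O(\log K)$ and $\theta_2=O(K\log K)$. For $g=x^{-1}y$ we have
\[
\ell(c)+d(c,x)=m+O(K^{1/3}),\quad\ell(c)+d(c,y)=n+O(K^{1/3}),\quad d(c,x)+d(c,y)=\ell(g).
\]
So $g$ determines $\ell(c)$ up to $O(K^{1/3})$. Given $g$ and $c$, there are $O(K^{1/3})$ possible values of $d(c,x)$. Each value determines $x^{-1}c\in[e,g]$, and hence $x$. Thus $\theta_3,\theta_4=O(K^{1/3})$, and $\theta_1\theta_2\theta_3\theta_4=O(K^{5/3}\log^2K)$.

\emph{Type} (II). We treat each scale $r$ and each permutation separately. Let the class of $X$ be $\lfloor d(e,X)/r\rfloor$. The copies of one class meet $[e,x]$ within a segment of length $O(r)$. All anchors occurring with $y$ lie in the ball of radius $K+2.1r=O(K)$ about $y$. So \eqref{Count} gives $\theta_1=O(r/\sigma_1)$ and $\theta_2=O(K/\sigma_2)$. Since $X$ meets all three sides,
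\[
2d(e,X)=m+n-\ell(g)+O(r),\qquad d(x,X)=m-d(e,X)+O(r).
\]
The first relation gives $\theta_3=O(1)$. Now fix $g$ and $X$. By the second relation, the copy $x^{-1}X$ meets $[e,g]$ within a fixed segment of length $O(r)$. By \eqref{Count} there are $O(r/\sigma_3)$ possibilities for $x^{-1}X$. Each of them confines $x$ to one coset $\Stab(X)x_0$, in which Lemma \ref{Spread} leaves $O(r\log^2r)$ choices. Hence
\[
\theta_1\theta_2\theta_3\theta_4=O\Big(\frac{Kr^3\log^2r}{\sigma_1\sigma_2\sigma_3}\Big)=O(Kr^{2/3}\log^2K).
\]
The scales grow geometrically, so the square roots of these bounds for $r\le100K$ add up to $O(K^{5/6}\log K)$.

\emph{Type} (III). We use a single class, so $\theta_3=1$. Step 1 and Lemma \ref{Attached} give $\theta_1,\theta_2=O(1)$. Since $x^{-1}c\in[e,g]$, we have $\theta_4\le K+1$.

Adding the three contributions proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

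\begin{proof}[Proof of Theorem \ref{ThmC}]
By Theorem \ref{Haagerup}, Lemma \ref{Positive} applies to $\ell_{S'}$ with $s=9/10$. So $\Lambda$ has rapid decay, and the triple of $S'$ is metric. The subgroups $F_j$ are cyclic, and their orders tend to infinity. By Theorem \ref{Variance} and Lemma \ref{Negative}, the triple of $S$ is not metric.
\end{proof}

Theorem \ref{ThmA} gives amenable groups that fail for every generating set, but our methods do not decide the amenable case in general. In view of \cite{CR}, the following would complete the picture.

\begin{question}
Is every finitely generated amenable group that has a metric word-length spectral triple virtually nilpotent?
\end{question}

\end{document}
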